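\documentclass[12pt,reqno]{amsart}
\usepackage[a4paper,hmargin=2.7cm,vmargin=3.3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\Hs}{\mathcal{H}}
\newcommand{\Id}{\mathbf{I}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\ve}{\varepsilon}

\title[Riesz sequences near the critical density via determinants]
{Riesz sequences near the critical density via determinant maximization}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{42C15, 46B15, 46E22}
\keywords{Beurling density, Fekete points, frame measure, paving, Riesz sequence}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Bownik and van Velthoven that a
continuous frame with the frame measure/density property, and with norms
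bounded above and below, contains Riesz sequences of lower Beurling density
at least $1-\ve$. The sequence is found by maximizing a determinant and then
discarding one class of a Weaver partition. The proof does not pass through
frames of nearly critical density, needs no doubling condition, and gives a
lower Riesz bound of order $\ve^6$.
\end{abstract}

\maketitle

\section{Introduction}
In many function spaces of harmonic and complex analysis, a set of
interpolation cannot have more points per unit volume than the space has
degrees of freedom. In Hilbert space terms, the Beurling density of a Riesz
sequence of reproducing kernels is bounded by a critical value.

Bownik and van Velthoven \cite{BV2} recently proved that this value can be
approached in great generality. The purpose of this note is to give a simpler
proof of their main theorem, including its assertion on Riesz bounds.

\subsection{Prior results}
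In this introduction we consider only reproducing kernel Hilbert spaces
$\Hs\subseteq L^2(\R^d)$. We write $k_x$ for the kernel at $x$, and $D_0^\pm$
for the upper and lower Beurling densities relative to the measure
$\|k_y\|^2\,dy$.

Suppose that the norms $\|k_x\|$ are bounded above and below, and that the
kernels have the weak localization and homogeneous approximation properties
of \cite{FGHKR}. It is shown there that $D_0^-(\Lambda)\ge1$ if
$\{k_\lambda\}_{\lambda\in\Lambda}$ is a frame, and that $D_0^+(\Lambda)\le1$
if it is a Riesz sequence. Frames with $D_0^+(\Lambda)\le1+\ve$ were
constructed in \cite{BV1}. The counterpart for Riesz sequences reads as
follows.

\begin{theorem}[\cite{BV2}]\label{thm:BV}
Under these assumptions, for each $\ve>0$ there is a Riesz sequence
$\{k_\lambda\}_{\lambda\in\Lambda}$ with $D_0^-(\Lambda)\ge1-\ve$.
\end{theorem}

Earlier cases include exponentials on bounded sets \cite{Ver}, localized Gabor
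systems \cite{CP} and weighted Fock spaces \cite{GHOR}. The main result of
\cite{BV2}, Theorem~4.2 of that paper, extends Theorem~\ref{thm:BV} to
continuous frames on metric measure spaces. There localization is replaced by
one of its consequences, the frame measure/density property
(Definition~\ref{def:fmd}).

\subsection{New results}
We prove \cite[Theorem 4.2]{BV2} in full as Theorem~\ref{thm:main}. The
argument also shows that the Riesz sequence can be taken from any given
discrete frame, with explicit bounds. In the present setting this gives the
following statement.

\begin{theorem}\label{thm:intro}
Under the same assumptions, let $\{k_\gamma\}_{\gamma\in\Gamma}$ be a frame
with bounds $A$ and $B$, and put $c=\inf_x\|k_x\|^2$. For each $0<\ve<1$ there
is $\Lambda\subseteq\Gamma$ with $D_0^-(\Lambda)\ge1-\ve$ for which
$\{k_\lambda\}_{\lambda\in\Lambda}$ has Riesz bounds $2^{-23}\ve^6cA/B$ and
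$B$.
\end{theorem}

\subsection{Methods}
The proof in \cite{BV2} starts from a frame of nearly critical density, which
is the main construction of \cite{BV1}. It also uses the iterated selector
theorem \cite[Theorem 5.3]{Bow}, a completion of Bessel sequences by vectors
of prescribed norm, and the regularization lemma \cite[Lemma 3.5]{BV1} on
partitions adapted to a Beurling density. None of these is used here. We quote
two results: the Freeman--Speegle theorem \cite{FS}, which supplies some
discrete frame to start from, and Weaver's conjecture in the original form
proved by Marcus, Spielman and Srivastava \cite{MSS}. Neither involves a
metric or a density.

There are two steps. First we choose a subfamily $\Delta$ of the frame by
maximizing a regularized determinant, with a fixed price for each point. Since
deleting a point does not help, the chosen vectors have, after a change of
inner product, Bessel bound $1$ and norms close to $1$. Since adding a point
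does not help, the frame measure/density property forces $\Delta$ to have
almost critical density. Second, we pave the identity minus the Gram matrix of
$\Delta$ and discard one class. Paving a local averaging operator at the same
time makes the discarded class sparse everywhere.

The first step is a variant of the method of Fekete points, which was used for
sampling and interpolation of holomorphic functions in \cite{LO,GHOR}. Its
optimality conditions are discrete relatives of those of Kiefer and Wolfowitz
\cite{KW}. In the second step, passing to the identity minus the Gram matrix
is the Naimark complement argument of \cite{BCMS} in matrix form, and the idea
of discarding one class comes from \cite[Corollary 6.4]{Bow} and \cite{BV2}.
See \cite{AW,RS} for relatives of our paving lemma. Selection of a Riesz
sequence with prescribed numbers of vectors from given groups is studied
directly in \cite{CL}, under hypotheses that keep these numbers well below the
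critical ones.

\subsection{Organization}
Section~\ref{sec:prelim} contains the two quoted theorems and two lemmas on
Hilbert spaces. Section~\ref{sec:rkhs} fixes the setting. The two steps are
carried out in Section~\ref{sec:main}, and Section~\ref{sec:examples} lists
some special cases.

\section{Preliminaries on frames and Riesz sequences}\label{sec:prelim}
In this section $\Hs$ is a separable Hilbert space and $I$ is countable.

\subsection{Frames and Riesz sequences}
Write $g\otimes g=\langle\,\cdot\,,g\rangle g$. For a family
$\{g_i\}_{i\in I}$ in $\Hs$ and $E\subseteq I$, put
$S_E=\sum_{i\in E}g_i\otimes g_i$. The family has \emph{Bessel bound} $B$ if
$S_I\le B\Id$; equivalently, its Gram matrix $G$ satisfies $G\le B\Id$ on
$\ell^2(I)$. With $A>0$, it is a \emph{frame} with bounds $A,B$ if
$A\Id\le S_I\le B\Id$, and a \emph{Riesz sequence} with bounds $A,B$ if
$A\Id\le G\le B\Id$. Recall that
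$\langle G\xi,\xi\rangle=\|\sum_i\xi_ig_i\|^2$.

A weakly measurable family $\{g_x\}_{x\in X}$ on a measure space $(X,\mu)$ is
a \emph{continuous frame} if $\int_Xg_x\otimes g_x\,d\mu(x)$ is bounded and
invertible. It is \emph{Parseval} if this operator is $\Id$.

\begin{theorem}[{\cite[Theorems 1.3 and 1.4]{FS}}]\label{thm:FS}
Let $(X,\mu)$ be $\sigma$-finite with measurable singletons, and let
$\{g_x\}_{x\in X}$ be a continuous frame for $\Hs$ with
$\sup_x\|g_x\|<\infty$. Then $\{g_\gamma\}_{\gamma\in\Gamma}$ is a frame for
some countable family $\Gamma$ of points of $X$, possibly with repetitions.
If the continuous frame is Parseval and $\|g_x\|\le1$ for all $x$, then
$\Gamma$ can be chosen so that the frame bounds are absolute constants
$A_0,B_0>0$.
\end{theorem}

\subsection{Maximizing a determinant}
The following lemma makes the first selection.

\begin{lemma}\label{lem:det}
Let $\{g_i\}_{i\in I}$ be a frame, $n\in\N$ and $0<\alpha<1$. There is
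$\Delta\subseteq I$ such that, with $T=n^{-1}S_I+S_\Delta$ and
$\ell_i=\langle T^{-1}g_i,g_i\rangle$,
\begin{equation}\label{eq:ell}
1-\alpha\le\ell_i\le1\quad(i\in\Delta),\qquad
\ell_i\le1/\alpha\quad(i\in I).
\end{equation}
\end{lemma}

\begin{proof}
Put $T_E=n^{-1}S_I+S_E$. For finite $E$, the operator $T_\emptyset^{-1}T_E$
differs from $\Id$ by an operator of finite rank, so we may define
\[
\Phi(E)=\alpha^{\#E}\det(T_\emptyset^{-1}T_E).
\]
As $T_E\pm g\otimes g=T_E\big(\Id\pm T_E^{-1}(g\otimes g)\big)$, we have
\begin{align*}
\Phi(E\cup\{i\})&=\alpha\big(1+\langle T_E^{-1}g_i,g_i\rangle\big)\Phi(E)
&&(i\notin E),\\
\Phi(E\setminus\{i\})&=\alpha^{-1}\big(1-\langle T_E^{-1}g_i,g_i\rangle\big)\Phi(E)
&&(i\in E).
\end{align*}
The first identity shows that $\Phi>0$. Take finite sets $F_m\uparrow I$, and
let $\Delta_m$ maximize $\Phi$ among the subsets of $F_m$. Then
$\langle T_{\Delta_m}^{-1}g_i,g_i\rangle$ is at most $1/\alpha$ for
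$i\in F_m\setminus\Delta_m$ and at least $1-\alpha$ for $i\in\Delta_m$.

Along a subsequence, the indicator functions of $\Delta_m$ converge pointwise
to that of a set $\Delta$. For $f\in\Hs$, dominated convergence gives
\[
\|(T_{\Delta_m}-T_\Delta)f\|^2\le
\|S_I\|\sum_{i\in\Delta_m\triangle\Delta}|\langle f,g_i\rangle|^2\to0 .
\]
The inverses are bounded in norm by $n\|S_I^{-1}\|$, so they converge strongly
too, and both inequalities pass to $T=T_\Delta$. Finally, for $i\in\Delta$ we
have $g_i\otimes g_i\le T$, whence $\ell_i\le1$.
\end{proof}

\subsection{Paving two operators}
We use Weaver's conjecture in the following form.

\begin{theorem}[{\cite[Corollary 1.5]{MSS}}]\label{thm:MSS}
Let $\{u_i\}_{i\in I}$ be a finite family in $\mathbb C^m$ with
$\sum_iu_i\otimes u_i\le\Id$ and $\|u_i\|^2\le\delta$, where $\delta>0$. For
each $N\in\N$ there is a partition $I_1,\dots,I_N$ of $I$ with
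\[
\sum_{i\in I_j}u_i\otimes u_i\le(N^{-1/2}+\delta^{1/2})^2\,\Id
\qquad(1\le j\le N).
\]
\end{theorem}

In \cite{MSS} the sum is assumed to equal $\Id$. One reduces to that case by
appending finitely many short eigenvectors of $\Id-\sum_iu_i\otimes u_i$.

For $N\ge2$ set
\[
\alpha_N=\frac1{512N^4},\qquad\theta_N=\frac2{2N-1},
\]
and let $P_E$ be the projection of $\ell^2(I)$ onto $\ell^2(E)$.

\begin{lemma}\label{lem:pave}
Let $0\le K_1,K_2\le\Id$ be operators on $\ell^2(I)$ whose diagonal entries
are at most $\alpha_N$. There is a partition $I_1,\dots,I_N$ of $I$ such that
$\|P_{I_j}K_sP_{I_j}\|\le\theta_N$ for all $j$ and $s=1,2$.
\end{lemma}

\begin{proof}
First let $I$ be finite. With $\{e_i\}$ the standard basis, put
\[
v_i=K_1^{1/2}e_i\oplus K_2^{1/2}e_i,\qquad
W=\frac1{4N}\Id+\sum_{i\in I}v_i\otimes v_i .
\]
Theorem~\ref{thm:MSS} applies to $u_i=W^{-1/2}v_i$ with
$\delta=8N\alpha_N=1/(64N^3)$. It gives a partition with
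$\sum_{i\in I_j}v_i\otimes v_i\le\frac1N(1+\frac1{8N})^2W$. Compressing to the
$s$-th summand, we obtain
\[
\|P_{I_j}K_sP_{I_j}\|=\|K_s^{1/2}P_{I_j}K_s^{1/2}\|
\le\frac1N\Big(1+\frac1{8N}\Big)^2\Big(1+\frac1{4N}\Big)
\le\frac{e^{1/(2N)}}N\le\theta_N .
\]
For infinite $I$, apply this to the compressions to finite sets
$F_m\uparrow I$, and pass to a subsequence along which the class of each index
is eventually constant. The limiting partition satisfies the required bounds
on finitely supported vectors, hence on all vectors.
\end{proof}

\section{Reproducing kernels on metric measure spaces}\label{sec:rkhs}
The setting is that of \cite[Section 3]{BV2}, with the doubling condition
omitted.

\subsection{Assumptions}
Let $(X,d)$ be a metric space with a Borel measure $\mu$ that is infinite on
$X$ and finite on all open balls $B_r(x)$. We assume that, for some $r_0>0$,
\begin{equation}\label{eq:space}
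\inf_{x\in X}\mu(B_{r_0}(x))>0,\qquad
\lim_{r\to\infty}\sup_{x\in X}
\frac{\mu(B_{r+1}(x)\setminus B_r(x))}{\mu(B_r(x))}=0 .
\end{equation}
Let $\Hs\subseteq L^2(X,\mu)$ be a reproducing kernel Hilbert space whose
kernel satisfies $0<C_1\le k(x,x)\le C_2<\infty$ on $X$. Put
$d\mu_0(x)=k(x,x)\,d\mu(x)$. Then \eqref{eq:space} holds for $\mu_0$ as well.

\subsection{Beurling densities}
As in \cite{BV2}, a countable set $\Lambda\subseteq X$ may have repeated
points, which are counted with multiplicity. Its densities are
\[
D_0^-(\Lambda)=\liminf_{r\to\infty}\inf_{x\in X}
\frac{\#(\Lambda\cap B_r(x))}{\mu_0(B_r(x))},\qquad
D_0^+(\Lambda)=\limsup_{r\to\infty}\sup_{x\in X}
\frac{\#(\Lambda\cap B_r(x))}{\mu_0(B_r(x))}.
\]
We need only two facts about balls. They appear in \cite{FGHKR} and
\cite[Lemma 3.2]{BV1}, and we recall the proofs.

\begin{lemma}\label{lem:balls}
Fix $s>0$. As $r\to\infty$, we have
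$\mu_0(B_{r+s}(x))/\mu_0(B_r(x))\to1$ and $\mu_0(B_r(x))\to\infty$, uniformly
in $x$.
\end{lemma}

\begin{proof}
The first claim follows by applying \eqref{eq:space} $\lceil s\rceil$ times.
For the second, let $t\in[r,\infty)$ be the distance from $x$ to the nonempty
set $X\setminus B_r(x)$, so that $B_t(x)=B_r(x)$. Pick $y$ with
$t\le d(x,y)<t+1$. Then
$B_{r_0}(y)\subseteq B_{t+r_0+1}(x)\setminus B_{t-r_0}(x)$. By the first
claim, $\mu_0(B_{r_0}(y))/\mu_0(B_t(x))\to0$ uniformly, while the numerator is
bounded below.
\end{proof}

\subsection{Frame measure}
Let $\{g_x\}_{x\in X}$ be a family in $\Hs$. If
$\{g_\lambda\}_{\lambda\in\Lambda}$ is a frame for $\Hs$, its \emph{upper
frame measure} is
\[
M^+(\Lambda)=\limsup_{r\to\infty}\sup_{x\in X}
\frac1{\#(\Lambda\cap B_r(x))}
\sum_{\lambda\in\Lambda\cap B_r(x)}
\langle g_\lambda,S_\Lambda^{-1}g_\lambda\rangle .
\]
The \emph{lower frame measure} $M^-(\Lambda)$ is defined with $\liminf$ and
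$\inf$ instead. Every summand lies in $[0,1]$.

\begin{definition}[{\cite[Definition 4.1]{BV1}}]\label{def:fmd}
The family $\{g_x\}_{x\in X}$ has the \emph{frame measure/density property} if
\begin{equation}\label{eq:fmd}
M^-(\Lambda)=1/D_0^+(\Lambda),\qquad M^+(\Lambda)=1/D_0^-(\Lambda)
\end{equation}
whenever $\Lambda\subseteq X$ is countable and
$\{g_\lambda\}_{\lambda\in\Lambda}$ is a frame for $\Hs$.
\end{definition}

\section{Riesz sequences near critical density}\label{sec:main}
Let $X$ and $\Hs$ be as in Section~\ref{sec:rkhs}. We first show that the set
chosen in Lemma~\ref{lem:det} has almost critical density when $n$ is large.

\begin{lemma}\label{lem:density}
Suppose that $\{g_x\}_{x\in X}$ has the frame measure/density property and
$\|g_x\|^2\ge c>0$. Let $\{g_\gamma\}_{\gamma\in\Gamma}$ be a frame with upper
bound $B$, and let $\Delta\subseteq\Gamma$ be given by Lemma~\ref{lem:det}.
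Then, with $\kappa=B/c$,
\[
D_0^+(\Gamma)\le\kappa,\qquad D_0^-(\Delta)\ge1-\frac\kappa{\alpha n}.
\]
\end{lemma}

\begin{proof}
The first inequality follows from \eqref{eq:fmd}, because
$\langle g_\gamma,S_\Gamma^{-1}g_\gamma\rangle\ge c/B$.

Let $\Gamma'$ consist of $\Gamma$ together with $n$ further copies of
$\Delta$. It indexes a frame with frame operator $nT$. Put
$D=D_0^-(\Gamma')$. Then
\begin{equation}\label{eq:D}
1\le D\le\kappa+nD_0^-(\Delta)<\infty,
\end{equation}
where the first inequality holds since $M^+(\Gamma')\le1$. Suppose that a ball
contains $p$ points of $\Gamma$ and $q$ points of $\Delta$, and so $p+nq$
points of $\Gamma'$. By \eqref{eq:ell}, the average of
$\ell_\gamma=n\langle g_\gamma,S_{\Gamma'}^{-1}g_\gamma\rangle$ over the
latter points is at most
\[
\frac{p/\alpha+nq}{p+nq}=1+\Big(\frac1\alpha-1\Big)\frac p{p+nq}.
\]
Passing to large balls and applying \eqref{eq:fmd} to $\Gamma'$, we get
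\[
\frac nD=nM^+(\Gamma')\le1+\Big(\frac1\alpha-1\Big)\frac\kappa D .
\]
Multiplying by $D$ and using \eqref{eq:D} gives
$n\le nD_0^-(\Delta)+\kappa/\alpha$.
\end{proof}

Next we remove a small proportion of the points to obtain a Riesz sequence.

\begin{lemma}\label{lem:thin}
Let $N\ge2$ and $0<D_0^-(\Delta)\le D_0^+(\Delta)<\infty$. Suppose that
$\{u_\lambda\}_{\lambda\in\Delta}$ has Bessel bound $1$ and
$\|u_\lambda\|^2\ge1-\alpha_N$. Then there is $\Lambda\subseteq\Delta$ with
$D_0^-(\Lambda)\ge(1-\theta_N)D_0^-(\Delta)$ for which
$\{u_\lambda\}_{\lambda\in\Lambda}$ has lower Riesz bound $1/(2N-1)$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:balls} there is $R$ such that every ball of radius $R$
contains at least $1/\alpha_N$ points of $\Delta$. Let $Y\subseteq X$ be a
maximal set with mutual distances at least $2R$. The balls $B_R(y)$,
$y\in Y$, are disjoint and the balls $B_{2R}(y)$ cover $X$. Hence $\Delta$
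splits into finite blocks $Q_y$ with
$\Delta\cap B_R(y)\subseteq Q_y\subseteq B_{2R}(y)$.

Let $G$ be the Gram matrix of $\{u_\lambda\}_{\lambda\in\Delta}$ and
$K_1=\Id-G$. Let $K_2$ be the orthogonal projection in $\ell^2(\Delta)$ that
averages over each block. The diagonal entries are $1-\|u_\lambda\|^2$ and
$1/\#Q_y$ respectively, so Lemma~\ref{lem:pave} gives a partition
$\Delta_1,\dots,\Delta_N$ of $\Delta$. Put $\Lambda=\Delta\setminus\Delta_N$.
Then
\[
\|P_\Lambda(\Id-G)P_\Lambda\|
=\Big\|\sum_{j<N}K_1^{1/2}P_{\Delta_j}K_1^{1/2}\Big\|
\le(N-1)\theta_N=1-\frac1{2N-1},
\]
which gives the lower Riesz bound.

For $E=\Delta_N\cap Q_y$ we have
$(\#E)^2/\#Q_y=\langle K_2\mathbf 1_E,\mathbf 1_E\rangle\le\theta_N\#E$. Thus
$\Lambda$ keeps a proportion at least $1-\theta_N$ of each block. A block that
meets $B_r(x)$ lies in $B_{r+4R}(x)$, so
\[
\#(\Lambda\cap B_{r+4R}(x))\ge(1-\theta_N)\,\#(\Delta\cap B_r(x)).
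\]
The density estimate now follows from Lemma~\ref{lem:balls}.
\end{proof}

We can now prove \cite[Theorem 4.2]{BV2}, with explicit constants.

\begin{theorem}\label{thm:main}
Let $\{g_x\}_{x\in X}$ be a continuous frame for $\Hs$ with the frame
measure/density property and $0<c\le\|g_x\|^2\le C<\infty$ for all $x$. Let
$0<\ve<1$. Then there is a Riesz sequence
$\{g_\lambda\}_{\lambda\in\Lambda}$ with $D_0^-(\Lambda)\ge1-\ve$. Moreover:
\begin{enumerate}
\item[(i)] If $\{g_\gamma\}_{\gamma\in\Gamma}$ is any frame with bounds $A,B$,
one can take $\Lambda\subseteq\Gamma$ with Riesz bounds $2^{-23}\ve^6cA/B$ and
$B$.
\item[(ii)] If $\{g_x\}_{x\in X}$ is Parseval and $\|g_x\|^2=C$ for all $x$,
one can obtain Riesz bounds $c_1\ve^6C$ and $c_2C$ with absolute constants
$c_1,c_2>0$.
\end{enumerate}
\end{theorem}

\begin{proof}
We begin with (i). Put
\[
\kappa=B/c\ge1,\qquad N=\lceil3/\ve\rceil\le4/\ve,\qquad\alpha=\alpha_N,
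\qquad n=\lceil N\kappa/\alpha\rceil\le2^{10}N^5\kappa .
\]
Take $\Delta\subseteq\Gamma$ and $T$ from Lemma~\ref{lem:det}. By
Lemma~\ref{lem:density}, $D_0^-(\Delta)\ge1-1/N$ and $D_0^+(\Delta)<\infty$.
The vectors $u_\lambda=T^{-1/2}g_\lambda$, $\lambda\in\Delta$, have Bessel
bound $1$ because $S_\Delta\le T$, and
$\|u_\lambda\|^2=\ell_\lambda\ge1-\alpha_N$. Let $\Lambda$ be given by
Lemma~\ref{lem:thin}. Since $\theta_N\le2/N$,
\[
D_0^-(\Lambda)\ge(1-2/N)(1-1/N)\ge1-\ve .
\]
Since $T\ge(A/n)\Id$, the family $g_\lambda=T^{1/2}u_\lambda$,
$\lambda\in\Lambda$, has lower Riesz bound
\[
\frac A{n(2N-1)}\ge\frac A{2^{11}N^6\kappa}\ge2^{-23}\ve^6\,\frac{cA}B .
\]
It inherits the upper bound $B$ from $\Gamma$. This proves (i).

The measure $\mu$ is $\sigma$-finite. The space $\Hs$ is separable, because
the trace class operators $\int_{B_m(x_0)}g_x\otimes g_x\,d\mu(x)$ converge
strongly to an invertible operator as $m\to\infty$. Thus Theorem~\ref{thm:FS}
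provides a frame to which (i) applies, and the existence assertion follows.

For (ii), apply Theorem~\ref{thm:FS} to the unit vectors $C^{-1/2}g_x$, which
form a Parseval frame with respect to $C\mu$. The resulting frame
$\{g_\gamma\}_{\gamma\in\Gamma}$ has bounds $A_0C$ and $B_0C$. Now (i) with
$c=C$ gives the claim, with $c_1=2^{-23}A_0/B_0$ and $c_2=B_0$.
\end{proof}

\section{Examples}\label{sec:examples}
The applications in \cite[Section 5]{BV2} follow from Theorem~\ref{thm:main}
just as they do there. We indicate where the frame measure/density property is
verified in each case.

\subsection{Euclidean space}
The reproducing kernels of $\Hs\subseteq L^2(\R^d)$ form a continuous Parseval
frame. Under the assumptions of the introduction they satisfy \eqref{eq:fmd}
by \cite[Theorem 4.3]{BV1}. This gives Theorems~\ref{thm:BV}
and~\ref{thm:intro}.

\subsubsection*{Exponential systems}
Let $\Omega\subseteq\R^d$ have finite positive measure. The kernels of the
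Paley--Wiener space with spectrum $\Omega$ have squared norm $|\Omega|$ and
satisfy \eqref{eq:fmd} by \cite[Theorem 6.1]{BV1}. We obtain $\Lambda$ of
ordinary lower Beurling density at least $(1-\ve)|\Omega|$ for which
$\{e^{2\pi i\lambda\cdot t}\}_{\lambda\in\Lambda}$ has Riesz bounds
$c_1\ve^6|\Omega|$ and $c_2|\Omega|$ in $L^2(\Omega)$.

\subsubsection*{Gabor systems}
The short-time Fourier transform carries the time-frequency shifts of a unit
vector $g\in L^2(\R^d)$ to a continuous Parseval frame of unit vectors in a
space with $k(z,z)=1$. Here \eqref{eq:fmd} is \cite[Theorem 3]{BCHL}. So $g$
generates a Gabor Riesz sequence of lower density at least $1-\ve$, with
bounds $c_1\ve^6$ and $c_2$.

\subsection{Lie groups of polynomial growth}
For the coherent systems of \cite[Section 5.2]{BV2}, property \eqref{eq:fmd}
is \cite[Theorem 3.2]{CV}. Theorem~\ref{thm:main} yields Riesz sequences whose
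lower density relative to Haar measure is at least $1-\ve$ times the formal
dimension of the representation.

\section*{Tool and computational resource disclosure}
This note was written by a large language model. The proofs do not rely on
computer calculations.

\end{document}
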